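\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\PF}{PF}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the type bound for nearly Gorenstein monomial curves in $\mathbb{A}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13H10, 20M14, 20M25}
\keywords{Nearly Gorenstein ring, almost symmetric numerical semigroup, pseudo-Frobenius number, Cohen-Macaulay type}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Moscariello and Strazzanti: a nearly Gorenstein monomial curve in $\mathbb{A}^4$ has Cohen-Macaulay type at most $3$, and its pseudo-Frobenius numbers have a prescribed form if it is not almost Gorenstein. The almost Gorenstein case, which their proof quotes from earlier work, is settled here by a single double count.
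\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a positively graded Cohen-Macaulay algebra over a field, with canonical module $\omega_R$. Following Herzog, Hibi, and Stamate \cite{HHS}, one says that $R$ is nearly Gorenstein when the trace of $\omega_R$ contains the graded maximal ideal. In dimension one this class includes the almost Gorenstein rings of Barucci and Fr\"oberg \cite{BF}. For the coordinate ring of an affine monomial curve, both properties and the Cohen-Macaulay type can be read from the associated numerical semigroup; the semigroups that give almost Gorenstein rings are called almost symmetric.

Numerical semigroups with four generators can have arbitrarily large type \cite{FGH}. Answering a question of Numata, Moscariello \cite{M} showed that the almost symmetric ones have type at most three, and other proofs were found by Eto \cite{E} and by Herzog and Watanabe \cite{HW} within their structure theory of these semigroups. Moscariello and Strazzanti \cite[Theorem 2.4]{MS} then extended the bound to nearly Gorenstein semigroups, and described the pseudo-Frobenius numbers of those that are not almost symmetric. Their theorem is a starting point of Zhang's recent determination of the Betti numbers in the latter case \cite{Z}.

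The proof in \cite{MS} invokes \cite{M} for almost symmetric semigroups, and that is where most of the work lies. In \cite{M}, a count of the zeroes of row-factorization matrices first shows that the type is at most seven. This bound is lowered in stages to four, with the help of a result on three-generated semigroups, and type four is excluded by determining the matrix attached to half of the Frobenius number. The proof in \cite{HW} is a study of the rows of the same matrices having only one positive entry.

The purpose of this note is to prove the whole theorem directly from the definitions. Given an almost symmetric semigroup with four generators and type $m+1$, we mark some entries in $m$ matrices of order four. The symmetry of the pseudo-Frobenius numbers allows at most $6m$ marks, while an inspection of the rows finds at least $8m-4$. Hence $m\leq 2$, and nothing is left to exclude.

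The idea of such a count is Moscariello's. In particular, the pairing of entries that we use comes from \cite[Proposition 4]{M}, and the comparison of two rows supported in the same column has a precursor in \cite[Lemma 9]{M}. Our contribution is the marking rule, which takes all factorizations into account at once and breaks ties in a way that makes the count sharp. For semigroups that are not almost symmetric we follow the strategy of \cite{MS}, with a shorter ending and without row-factorization matrices.

The note is organized as follows. Section \ref{sec:prel} contains the definitions and two known lemmas, which we prove for completeness. In Section \ref{sec:type} we carry out the count (Proposition \ref{count}), treat the remaining case (Proposition \ref{nonconstant}), and deduce the main result, Theorem \ref{main}. The last section records what the count gives in other embedding dimensions.

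\section{Preliminaries}\label{sec:prel}

Throughout, $S\subsetneq\N$ is a numerical semigroup with minimal generators $n_1<\dots<n_\nu$, and $M=S\setminus\{0\}$. A factorization of $s\in S$ is an expression $s=\sum a_jn_j$ with $a_j\in\N$, and $n_j$ occurs in it if $a_j>0$. Thus $n_j$ occurs in some factorization of $s$ exactly when $s-n_j\in S$. We write $F=\max(\Z\setminus S)$ for the Frobenius number and
\[
\PF(S)=\{f\in\Z\setminus S \mid f+M\subseteq S\}
\]
for the set of pseudo-Frobenius numbers. It contains $F$, and its cardinality is the type $t(S)$. By definition,
\begin{equation}\label{antichain}
f-g\notin S \quad\text{for all distinct } f,g\in\PF(S).
\end{equation}
In particular, two pseudo-Frobenius numbers that differ by an integer multiple of a generator are equal.

The canonical ideal of $S$ is $K=\{z\in\Z\mid F-z\notin S\}$. It satisfies
\begin{equation}\label{K}
K=\{F-f+s\mid f\in\PF(S),\ s\in S\}.
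\end{equation}
Indeed, $f-s\notin S$ for $f\in\PF(S)$ and $s\in S$; conversely, if $z\in K$, the largest element of $F-z+S$ outside $S$ belongs to $\PF(S)$.

Put $S-K=\{x\in\Z\mid x+K\subseteq S\}$. The semigroup $S$ is \emph{almost symmetric} if $M+K\subseteq M$, and \emph{nearly Gorenstein} if $M\subseteq K+(S-K)$. These are the semigroup forms of the two ring-theoretic properties, see \cite{BF} and \cite[Lemma 1.1]{HHS}. Since $0\in K$, the first condition implies the second.

\begin{definition}[\cite{MS}]
An \emph{NG-vector} for $S$ is a vector $(f_1,\dots,f_\nu)\in\PF(S)^\nu$ such that $n_i+f_i-f\in S$ for all $i$ and all $f\in\PF(S)$.
\end{definition}

The next two lemmas are contained in \cite[Propositions 1.1 and 1.3]{MS} and \cite[Theorem 2.4]{N}.

\begin{lemma}\label{vectors}
\begin{enumerate}
\item If $S$ is nearly Gorenstein, then it has an NG-vector.
\item $S$ is almost symmetric if and only if $(F,\dots,F)$ is an NG-vector. In this case $f\mapsto F-f$ is a permutation of $\PF(S)\setminus\{F\}$.
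\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{K} we can write $n_i=(F-f_i+s)+x$ with $f_i\in\PF(S)$, $s\in S$ and $x\in S-K$. For every $f\in\PF(S)$ we get $n_i+f_i-f=s+x+(F-f)\in S$.

(2) The equivalence follows from \eqref{K}, because the integers $n_i+F-f$ are positive. If $f\in\PF(S)\setminus\{F\}$, then $F-f\notin S$ by \eqref{antichain}, whereas $F-f+n_i\in S$ for all $i$. Hence $F-f\in\PF(S)$, and $F-f\neq F$ since $f\neq0$.
\end{proof}

\begin{lemma}\label{first}
Let $(f_1,\dots,f_\nu)\neq(F,\dots,F)$ be an NG-vector and let $i$ be the least index with $f_i\neq F$. Then $f_i+n_i=F+n_l$ for some $l<i$. In particular, $f_1=F$.
\end{lemma}

\begin{proof}
The element $s=n_i+f_i-F$ of $S$ is smaller than $n_i$, and it is nonzero because $f_i+n_i\in S$. So $s-n_l\in S$ for some $l<i$. As $f_l=F$, we have $n_l+F-f_i\in M$. Since $n_i=(s-n_l)+(n_l+F-f_i)$ is a minimal generator, $s=n_l$.
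\end{proof}

\section{The type in embedding dimension four}\label{sec:type}

In this section $\nu=4$. We begin with Moscariello's theorem \cite[Theorem 1]{M}.

\begin{proposition}\label{count}
If $S$ is almost symmetric, then $t(S)\leq3$.
\end{proposition}

\begin{proof}
Let $P=\PF(S)\setminus\{F\}$ and $m=|P|$. By Lemma \ref{vectors}, $f\mapsto F-f$ permutes $P$; in particular, the elements of $P$ are positive. For $f\in P$, let $D_f$ be the $4\times4$ matrix whose $(i,j)$ entry is $f+n_i-n_j$. We \emph{mark} this entry if
\[
\text{it belongs to $S$,}\qquad\text{or}\qquad\text{it belongs to $P$ and $i<j$.}
\]
Diagonal entries are never marked.

\smallskip
\emph{There are at most $6m$ marks.} For $f\in P$ and $i<j$, pair the $(i,j)$ entry $x$ of $D_f$ with the $(j,i)$ entry of $D_{F-f}$, which is $F-x$. This splits the off-diagonal positions of the $m$ matrices into $6m$ pairs. If the second entry is marked, then $F-x\in S$. Hence $x\notin S$, and $x\notin P$ by \eqref{antichain}, so the first entry is not marked.

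\smallskip
\emph{There are at least $8m-4$ marks.} Each generator $n_j$ occurring in a factorization of $f+n_i\in M$ gives a mark in position $(i,j)$ of $D_f$. Thus each of the $4m$ rows has a mark, and it suffices to show that for every $k$ at most one row has its only mark in column $k$.

Suppose that row $i$ of $D_f$ and row $j$ of $D_g$ are two different rows with this property. Then $k\notin\{i,j\}$ and
\[
f+n_i=an_k,\qquad g+n_j=bn_k
\]
for some $a,b\in\N$. If $i=j$, then $f=g$ by \eqref{antichain} and the rows coincide; so we may assume $i<j$. If $a\geq b$, the $(i,j)$ entry of $D_f$ is $g+(a-b)n_k\in S\cup P$, and it is marked. If $a<b$, the $(j,i)$ entry of $D_g$ is $f+(b-a)n_k\in S$, and it is marked. Either way one of the two rows has a second mark, a contradiction.

\smallskip
Therefore $8m-4\leq6m$, that is, $t(S)=m+1\leq3$.
\end{proof}

\begin{example}
The semigroup $S=\langle4,5,6,7\rangle$ is almost symmetric with $\PF(S)=\{1,2,3\}$. With the marked entries in boxes, we have
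\[
D_1=\begin{pmatrix}
1&\boxed{0}&-1&-2\\
2&1&\boxed{0}&-1\\
3&2&1&\boxed{0}\\
\boxed{4}&3&2&1
\end{pmatrix},\qquad
D_2=\begin{pmatrix}
2&\boxed{1}&\boxed{0}&-1\\
3&2&\boxed{1}&\boxed{0}\\
\boxed{4}&3&2&\boxed{1}\\
\boxed{5}&\boxed{4}&3&2
\end{pmatrix}.
\]
There are $12$ marks, so both estimates are attained. The example also shows why entries in $P$ have to be marked: without the three boxed entries equal to $1$, seven rows would have a single mark.
\end{example}

We turn to the NG-vectors that are not constant.

\begin{proposition}\label{nonconstant}
Let $(f_1,\dots,f_4)\neq(F,\dots,F)$ be an NG-vector, and let $i$ and $l$ be as in Lemma \ref{first}. Then $Q=\PF(S)\setminus\{F,f_i\}$ is empty or equal to $\{\lambda n_k-n_j\}$, where $\lambda\in\N$ and $\{i,j,k,l\}=\{1,2,3,4\}$.
\end{proposition}

\begin{proof}
Put $w=F+n_l=f_i+n_i\in S$, and call $j,k$ the other two indices. For $f\in Q$, the integer $w-f$ lies in $S$ by the definition of NG-vector, and it is nonzero because $f\notin S$. By \eqref{antichain}, neither $w-f-n_l=F-f$ nor $w-f-n_i=f_i-f$ is in $S$. Hence $w-f$ is a nonzero element of $\N n_j+\N n_k$.

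Assume that there is $g\in Q$. Exchanging $j$ and $k$ if needed, we have $w-g-n_j\in S$. Consider any $f\in Q$ with $w-f-n_j\in S$. Since $w=(f+n_j)+(w-f-n_j)$ and $w-n_l,\,w-n_i\notin S$, neither $n_l$ nor $n_i$ occurs in a factorization of $f+n_j$. Nor does $n_j$, so $f+n_j\in\N n_k$. It follows that $g=\lambda n_k-n_j$ for some $\lambda\in\N$ and, by \eqref{antichain}, that $g$ is the only such $f$.

Any $f\in Q\setminus\{g\}$ therefore satisfies $w-f-n_j\notin S$, so that $w-f=an_k$ with $a\in\N$. But then
\begin{align*}
f&=(w-g-n_j)+(\lambda-a)n_k\in S &&\text{if } a\leq\lambda,\\
w-f-n_j&=g+(a-\lambda)n_k\in S &&\text{if } a>\lambda,
\end{align*}
and both are impossible. Thus $Q=\{g\}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.4]{MS}}]\label{main}
Let $S$ be a nearly Gorenstein numerical semigroup with minimal generators $n_1<n_2<n_3<n_4$. Then $t(S)\leq3$. Suppose in addition that $S$ is not almost symmetric, let $(f_1,\dots,f_4)$ be any NG-vector, and let $i$ be the least index with $f_i\neq f_1$. Then
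\[
\PF(S)=\{F,\ F-n_i+n_l\}\qquad\text{or}\qquad\PF(S)=\{F,\ F-n_i+n_l,\ \lambda n_k-n_j\}
\]
for some $l<i$ and $\lambda\in\N$, where $\{i,j,k,l\}=\{1,2,3,4\}$.
\end{theorem}

\begin{proof}
If $S$ is almost symmetric, apply Proposition \ref{count}. Otherwise, by Lemma \ref{vectors}, $S$ has NG-vectors and none of them is $(F,\dots,F)$. Lemma \ref{first} gives $f_1=F$ and $f_i=F-n_i+n_l$ with $l<i$, and Proposition \ref{nonconstant} gives the description of $\PF(S)$, which also shows that $t(S)\leq 3$.
\end{proof}

\begin{example}
The semigroup $S=\langle15,17,28,41\rangle$, taken from \cite{MS}, has $\PF(S)=\{95,108,121\}$ and NG-vector $(121,121,108,95)$. In the proof of Proposition \ref{nonconstant} we have $i=3$, $l=1$ and $w=121+15=108+28=136$. For $g=95$ we find $w-g=41=n_4$, so $j=4$ and $k=2$; accordingly, $g+n_4=8n_2$.
\end{example}

\section{Further remarks and a question}

The two estimates in the proof of Proposition \ref{count} do not depend on the number of generators. If $S$ is almost symmetric of embedding dimension $\nu$ and type $m+1$, the same argument shows that there are at most $\binom{\nu}{2}m$ marks, that each of the $\nu m$ rows has a mark, and that at most $\nu$ rows have only one. Hence $2\nu m-\nu\leq\binom{\nu}{2}m$, that is,
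\[
(5-\nu)\,(t(S)-1)\leq2.
\]
This gives the sharp bounds for $\nu=3$ and $\nu=4$, and no bound for $\nu\geq5$.

For $\nu=5$ the count still gives some information. There are at most $10m$ marks in $5m$ rows, so at most five rows have a single mark and at most five have three or more. All the other rows have exactly two. The type of an almost symmetric semigroup with five generators is known to be bounded \cite{M5}, which suggests the following question.

\begin{question}
Can the marking rule be refined so that a double count bounds the type of almost symmetric semigroups of embedding dimension five?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} V. Barucci, R. Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem{E} K. Eto, \emph{Almost Gorenstein monomial curves in affine four space}, J. Algebra \textbf{488} (2017), 362--387.

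\bibitem{FGH} R. Fr\"oberg, C. Gottlieb, R. H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum \textbf{35} (1987), 63--83.

\bibitem{HHS} J. Herzog, T. Hibi, D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. \textbf{233} (2019), 133--165.

\bibitem{HW} J. Herzog, K.-i. Watanabe, \emph{Almost symmetric numerical semigroups}, Semigroup Forum \textbf{98} (2019), 589--630.

\bibitem{M} A. Moscariello, \emph{On the type of an almost Gorenstein monomial curve}, J. Algebra \textbf{456} (2016), 266--277. Numbering as in arXiv:1507.05949.

\bibitem{M5} A. Moscariello, \emph{On the boundedness of the type of an almost Gorenstein monomial curve in $\mathbb{A}^5$}, arXiv:2208.14100.

\bibitem{MS} A. Moscariello, F. Strazzanti, \emph{Nearly Gorenstein vs almost Gorenstein affine monomial curves}, Mediterr. J. Math. \textbf{18} (2021); arXiv:2003.05391.

\bibitem{N} H. Nari, \emph{Symmetries on almost symmetric numerical semigroups}, Semigroup Forum \textbf{86} (2013), 140--154.

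\bibitem{Z} Z.-L. Zhang, \emph{Betti sequences of four-generated non-almost-symmetric nearly Gorenstein numerical semigroup rings}, arXiv:2611.05788.

\end{thebibliography}

\end{document}
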